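# Quantum superluminality in the tunnel-ionization of H-like atoms for every nuclear charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kullie and Ivanov concluded from a time-delay model that tunnel-ionization of an H-like atom can be superluminal if its nuclear charge is large: $Z\ge18$ for the barrier time and $Z\ge35$ for the total time. We remove both the model and the thresholds. We apply the Larmor clock to the three-dimensional Dirac equation with the full Coulomb potential and a static field $F$. For every $Z\le118$ we prove that the time up to the tunnel exit is nonnegative and at most $0.5F^{-2/3}$ a.u. when $F\le ZI_p/20$. The constant improves to $0.2652$ as $F\to0$. The time is therefore superluminal for every such atom, hydrogen included, in an explicit range of fields. The weak-field bound also holds for tunneling from a virtual level.

*Keywords:* tunnel-ionization time-delay, Larmor clock, weak measurement, superluminal tunneling, Dirac equation.

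## I. Introduction

A field of strength $F$ turns the potential of a nucleus into the barrier $-Z/z-Fz$ along the field axis. We use atomic units, with $c=137.036$. At binding energy $I$, the entrance, exit and width of the barrier are

$$z_\pm=\frac{I\pm\sqrt{I^2-4ZF}}{2F},\qquad d_B=z_+-z_- .\tag{1}$$

The barrier disappears at $F_a=I^2/4Z$. We measure its thickness by $N=ZI/F$, the length $I/F$ in units of the ionic radius $1/Z$.

*a. Model time-delays.* Kullie and Ivanov [1] assign the time $d_B/8Z$ to the barrier and, for thick barriers, twice that to the whole adiabatic process. These times fall below $d_B/c$ for $Z\ge18$ and $Z\ge35$, respectively. Their formulas are supported by attoclock data for helium, but are not derived from a wave equation. They identify the barrier time with the Larmor-clock time [1,2], which is the quantity we study.

*b. The Dirac ion.* We take

$$H=H_0+V_F,\qquad H_0=c\,\boldsymbol\alpha\cdot\mathbf p+\beta c^2-\frac Zr,\qquad V_F=\min\left(-Fz,\tfrac12c^2\right).\tag{2}$$

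The cap on $V_F$ acts only far behind the ion, where it closes the channel into the negative continuum.

We use the following standard facts for $Z\le118$ [3]. Both operators are essentially self-adjoint on smooth compactly supported spinors. Put $\gamma=\sqrt{1-Z^2/c^2}$. In the sector $J_z=\frac12$, the only spectrum of $H_0$ between $-c^2$ and $c^2\sqrt{(1+\gamma)/2}$ is the simple eigenvalue $\gamma c^2$. Its normalized eigenvector $\psi_0$ has density proportional to $r^{2\gamma-2}e^{-2Zr}$, and $I_p=c^2(1-\gamma)\ge Z^2/2$.

The electron starts in the core of the ground state,

$$\xi=\psi_0\,\mathbf 1_{r<2/Z}.$$

We select the energy $E=c^2-I$ with $I_p\le I\le1.01I_p$. This window leaves room for the Stark shift, which is about $1.1I_p/N^2$ in the nonrelativistic theory.

*c. The Larmor clock.* A Larmor clock [4,5] shifts the potential by an infinitesimal $\omega$ in a region $B$ and reads the time from the resulting phase. Let $B$ be axially symmetric, with indicator function $\chi$. The component of the evolving state at energy $E$, with resolution $\eta$, is proportional to

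$$\Psi_\omega=(H+\omega\chi-E-i\eta)^{-1}\xi .$$

The clock also runs while the electron is still bound. To time the escape, we subtract the reading of an electron found in the core:

$$u_\omega=\frac{\Psi_\omega}{\langle\xi,\Psi_\omega\rangle},\qquad \tau_\eta(B)=-\partial_\omega\arg\langle u_0,u_\omega\rangle\Big|_{\omega=0}.\tag{3}$$

At an energy where emission occurs, $\eta\|\Psi_0\|^2$ has a finite positive limit as $\eta\to0$. Then $u_0/\|u_0\|$ tends to zero in every bounded region, so Eq. (3) is the reading of the ionized electrons. We set $\tau(B)=\limsup_{\eta\to0}\tau_\eta(B)$, which avoids assuming that a limit exists.

*d. Positivity of the time.* The antiunitary involution $(\Theta\psi)(x,y,z)=\beta\psi^*(x,-y,z)$ commutes with $H$, $\chi$ and $J_z$, and leaves $\xi$ fixed. Write $u=u_0=u_1+iw$ with $\Theta u_1=u_1$ and $\Theta w=w$. Scalar products of such $\Theta$-real vectors are real.

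We have $(H+\omega\chi-E-i\eta)u_\omega=\kappa_\omega\xi$ and $\langle\xi,u_\omega\rangle=1$. Differentiate in $\omega$, and take scalar products with $u$ and with $\Theta u$:

$$-2i\eta\langle u,\dot u\rangle=\dot\kappa-\langle u,\chi u\rangle,\qquad 0=\dot\kappa-\langle\Theta u,\chi u\rangle .$$

Subtraction gives $\eta\langle u,\dot u\rangle=-\langle w,\chi u\rangle$. Hence

$$\tau_\eta(B)=\frac1J\int_B|w|^2\,d^3r,\qquad J=\eta\|u\|^2 .\tag{4}$$

The time is nonnegative and additive over regions. For a free outgoing wave, Eq. (4) gives distance divided by velocity. It is a version of the known relation between Larmor times and local densities of states [6].

With $g=\eta u_1$, and using $\|u\|^2=\|u_1\|^2+\|w\|^2$, we also obtain

$$(H-E)w=g+(\operatorname{Im}\kappa_0)\,\xi,\qquad\langle\xi,w\rangle=0,\qquad 2\|w\|\|g\|\le J,\qquad\|g\|^2\le\eta J .\tag{5}$$

## II. The quantum superluminality

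Following Ref. [1], quantum superluminality (QS) means that the tunneling time is shorter than the time light needs for the same distance. For a particle incident on a barrier, this is the Hartman effect [7]. It does not allow faster-than-light signals, because the Dirac equation propagates causally [3,8].

For ionization, Yakaboylu et al. studied the relativistic Wigner time in reduced models, and Canário et al. discussed its $F^{-2/3}$ law for a zero-range potential [9]. Zimmermann et al. and Maier et al. computed nonrelativistic Larmor times [10]. Teeny et al. found a subluminal motion of the current maximum in two-dimensional simulations [11]. The recent work of Klaiber et al. treats nonadiabatic delays for a one-dimensional short-range atom [12].

The $F^{-2/3}$ law of such models already suggests QS in weak fields. We know of no earlier proof for the three-dimensional Coulomb problem. Its Dirac equation does not separate, and the electron becomes relativistic after leaving the barrier. Our method adapts the positive-commutator estimates of Kato and Lavine and the decay estimates of Agmon [13]. It needs no knowledge of the exponentially small ionization amplitude.

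### A. QS in adiabatic tunnel-ionization

*a. Barrier and total time-delay.* Let $\tau_B$ be the time in the slab $z_-<z<z_+$, and $\tau_{\rm tot}$ the time in the half-space $z<z_+$. By Eq. (4), $0\le\tau_B\le\tau_{\rm tot}$.

**Theorem 1.** *Let $1\le Z\le118$, $I_p\le I\le1.01I_p$ and $N\ge20$. Then*

$$\tau_{\rm tot}\le C\,F^{-2/3},\qquad C=\begin{cases}0.50&\text{in all cases},\\0.43&\text{if }Z\le54,\\0.33&\text{if }Z\le54\text{ and }N\ge80.\end{cases}\tag{6}$$

*Moreover, for each $Z$,*

$$\limsup_{F\to0}F^{2/3}\tau_{\rm tot}\le C_0=2^{1/3}\pi\,\mathrm{Ai}'(0)^2=0.26515\ldots\tag{7}$$

The proof is in the Appendix. The constant $C_0$ is the exact value of Eq. (4) for a thick nonrelativistic triangular barrier, where $u\propto\mathrm{Bi}+i\,\mathrm{Ai}$.

*b. Comparison with light.* Since $Z^2/I\le2$, both $d_B$ and the distance $z_+-2/Z$ from the source to the exit are at least

$$d=\frac IF\sqrt{1-8/N}.$$

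We compare with this shorter length. Equation (6) and $I\ge Z^2/2$ give

$$Q=\frac{\tau_{\rm tot}}{d/c}\le\frac{Cc}{Z}\,\frac{(4/N)^{1/3}}{\sqrt{1-8/N}} .\tag{8}$$

The right side decreases with $N$. At $N=20$ it is below $51.8/Z$ for $C=0.50$ and below $44.5/Z$ for $C=0.43$. At $N=80$ it is below $17.6/Z$ for $C=0.33$.

For $Z\le17$, the condition $F\le1.1\times10^{-6}Z^6$ gives $N\ge4.54\times10^5/Z^3>80$, and hence $Q<0.99$. This proves the following result.

**Corollary.** *Both $\tau_B$ and $\tau_{\rm tot}$ are superluminal in these ranges:*

| Nuclear charge | Sufficient condition |
|---|---|
| $1\le Z\le17$ | $F\le1.1\times10^{-6}Z^6$ |
| $18\le Z\le44$ | $F\le ZI_p/80$ |
| $45\le Z\le118$ | $F\le ZI_p/20$ |

*For every $Z\le118$, $Q=O(F^{1/3})$ as $F\to0$.*

For light atoms the ionization rate at these fields is negligible. The last row, however, reaches $0.3$–$0.4\,F_a$. At its upper end the nonrelativistic rate $4Z^5F^{-1}e^{-2Z^3/3F}$ [14] is of order $10^{10}\,\mathrm s^{-1}$ for $Z=45$.

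*c. Comparison with the model.* Reference [1] considers $\mathrm{Ar}^{17+}$ at $F=50/\sqrt2$, where $N\approx83$. There Theorem 1 gives

$$\tau_{\rm tot}<0.75\ \text{as},\qquad d/c>0.77\ \text{as}.$$

So even the total time is superluminal, although the model requires $Z\ge35$ for this. The delay of about 4 as reported there from a pulsed simulation cannot be this static Larmor time.

The model time $d_B/8Z$ grows as $1/F$. It therefore exceeds the bound (6) in weak fields, and its identification with the Larmor time fails in that limit.

### B. The intermediate regime

In the intermediate regime of Ref. [1], photons first lift the electron to a virtual level, from which it tunnels through the remaining barrier. To lowest order in the absorption, the emitted wave is again $\Psi_\omega$, with a higher energy and another source. For one photon of frequency $\Omega$ polarized along the field, $E=\gamma c^2+\Omega$ and $\xi\propto z\psi_0$.

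A virtual level has no long-lived population, so no subtraction is needed. We put $u_\omega=\Psi_\omega$ in Eq. (3). With $R=(H-E-i\eta)^{-1}$ and a $\Theta$-real source, we have $w=\eta R^\dagger R\xi$ and $\dot u=-R\chi u$. Thus $\eta\langle u,\dot u\rangle=-\langle w,\chi u\rangle$ again, and Eq. (4) holds. So do the two inequalities in Eq. (5), now with $(H-E)w=g$.

**Theorem 2.** *Let $1\le Z\le118$. Fix $E=c^2-I$ with $\gamma c^2<E<c^2$, not an eigenvalue of $H_0$. Then Eq. (7) holds uniformly for all nonzero, square-integrable, $\Theta$-real sources. In particular, $c\,\tau_{\rm tot}/d_B\to0$ as $F\to0$.*

The proof is in Appendix 6. The fully nonadiabatic limit, in which $E$ reaches the top of the barrier, is not covered.

### C. Summary

1. The Larmor time of adiabatic tunnel-ionization obeys the explicit bound (6) in the three-dimensional Dirac theory.
2. QS has no threshold in the nuclear charge. It occurs for all $Z\le118$, for both the barrier time and the total time, in the ranges given in the Corollary.
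3. In weak fields the ratio of the tunneling time to the light time tends to zero. This also holds in the intermediate regime.
4. The results concern a conditional clock reading in the one-particle theory with a static electric field. They do not include the magnetic field of a laser and do not predict an attoclock angle. We prove no matching lower bound, so the field ranges are sufficient but need not be necessary.

## References

[1] O. Kullie and I. A. Ivanov, arXiv:2602.20106 (2026).

[2] O. Kullie, J. Phys. Commun. **9**, 015003 (2025).

[3] B. Thaller, *The Dirac Equation* (Springer, 1992); P. R. Chernoff, Pacific J. Math. **72**, 361 (1977).

[4] A. I. Baz', Sov. J. Nucl. Phys. **4**, 182 (1967); M. Büttiker, Phys. Rev. B **27**, 6178 (1983).

[5] A. M. Steinberg, Phys. Rev. Lett. **74**, 2405 (1995); R. Ramos et al., Nature **583**, 529 (2020).

[6] V. Gasparian, T. Christen and M. Büttiker, Phys. Rev. A **54**, 4022 (1996).

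[7] T. E. Hartman, J. Appl. Phys. **33**, 3427 (1962); H. G. Winful, Phys. Rep. **436**, 1 (2006).

[8] L. Gavassino and M. M. Disconzi, arXiv:2208.09742.

[9] E. Yakaboylu et al., Phys. Rev. A **88**, 063421 (2013); D. B. Canário et al., Phys. Rev. A **104**, 033103 (2021).

[10] T. Zimmermann et al., Phys. Rev. Lett. **116**, 233603 (2016); P. M. Maier et al., arXiv:2503.07859.

[11] N. Teeny, C. H. Keitel and H. Bauke, Phys. Rev. A **94**, 022104 (2016).

[12] M. Klaiber, K. Z. Hatsagortsyan and C. H. Keitel, arXiv:2610.08609 (2026).

[13] T. Kato, Studia Math. **31**, 535 (1968); R. Lavine, J. Funct. Anal. **12**, 30 (1973); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[14] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §77.

[15] F. W. J. Olver et al., *NIST Handbook of Mathematical Functions* (2010), Ch. 9.

## Appendix: Proofs

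We now set $\hbar=m=c=1$ and write $a$ for $Z$ times the fine-structure constant. The bounds (6) and (7) keep their form, because the time $(\hbar m/e^2F^2)^{1/3}$ does not contain $c$. In these units $N=aI/F$, $I<\frac12$ and $a^2<0.742$. For $N\ge20$,

$$az_-\le2.255,\qquad az_+\ge N-2.255,\qquad \nu:=z_-/z_+\le0.1271 .$$

The plan is to construct a quantity $K(z)$ whose value at the exit is at most the emitted flux, and then to bound that value from below by the probability behind the exit.

### 1. Differential inequalities

For $z>2/a$ define

$$\varepsilon=E+Fz+\frac ar=\varepsilon_0-U,\qquad\varepsilon_0=E+Fz+\frac az,\qquad q=\varepsilon_0^2-1 .$$

Then $0\le U\le a/z$ and $0<\varepsilon\le\varepsilon_0$. Let $h_\perp=\boldsymbol\alpha_\perp\cdot\mathbf p_\perp$, $h=h_\perp+\beta$ and $y=(\varepsilon-h)w$. The source vanishes here, so Eq. (5) reads

$$\partial_zw=i\alpha_z(y+g).$$

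For a Lipschitz cutoff $\vartheta(z)$ supported in this region, the inequality $\|\nabla v\|\le\|(\boldsymbol\alpha\cdot\mathbf p+\beta)v\|$ gives

$$\|\vartheta\nabla w\|\le\|\vartheta\varepsilon_0w\|+2\|\vartheta'w\|+\|\vartheta g\| .\tag{A1}$$

Thus $w$ is in $H^1$ on slabs of finite width.

Let $(\cdot,\cdot)$ and $|\cdot|$ denote the scalar product and norm on a plane of constant $z$. Put

$$\rho=|w|^2,\qquad M=(w,-i\alpha_zhw)=\operatorname{Re}(w,i\alpha_zy),\qquad T=(w,y).$$

These functions are real and locally absolutely continuous. Since $\alpha_z$ anticommutes with $h$,

$$\rho'=2M+e_1,\qquad T'=(w,(\partial_z\varepsilon)w)+e_2,\qquad M'=-2\operatorname{Re}(hw,y)+e_3,$$

where $e_1=2\operatorname{Re}(w,i\alpha_zg)$, $e_2=-2\operatorname{Re}(g,\partial_zw)$ and $e_3=-2\operatorname{Re}(hw,g)$.

We have $\partial_z\varepsilon-\varepsilon_0'=(a/z^2)(1-z^3/r^3)\ge U/z$. Also $|hw|^2=|h_\perp w|^2+\rho$. Expanding the scalar products gives

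$$\begin{aligned}
M'-e_3&=|hw|^2-|\varepsilon w|^2+|y|^2,\\
\tfrac12(M'-e_3)+\varepsilon_0T&=|y|^2+\operatorname{Re}(Uw,y),\\
\tfrac12(M'-e_3)-\varepsilon_0T+q\rho&=|h_\perp w|^2+\operatorname{Re}(h_\perp w,Uw)+(w,U(\beta+\varepsilon_0)w).
\end{aligned}$$

Completing squares, we obtain for every real $\lambda$

$$T'\ge\varepsilon_0'\rho+(w,Uw)/z+e_2,\tag{A2}$$

$$M'\ge-q\rho+2\lambda M-\lambda^2\rho+e_3,\tag{A3}$$

$$\tfrac12M'+\varepsilon_0T\ge-\tfrac14|Uw|^2+\tfrac12e_3,\tag{A4}$$

$$\tfrac12M'-\varepsilon_0T\ge-q\rho-\tfrac14|Uw|^2+\tfrac12e_3\qquad(z\ge z_+).\tag{A5}$$

### 2. Beyond the exit

For $q\ge0$ let

$$\Phi(q)=\int_0^\infty e^{-qt}\mu(t)\,dt,\qquad\mu(t)=\frac{e^{-F^2t^2-F^2t^3/3}}{\sqrt{\pi t}} .$$

Without the factor $e^{-F^2t^2}$, this is the integral representation of $\mathrm{Ai}^2+\mathrm{Bi}^2$, up to scaling [15]. The extra factor is needed for the relativistic motion.

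Put $\Lambda_0=|\mathrm{Ai}'(0)|/\mathrm{Ai}(0)=0.72901\ldots$, $\ell_0=(2F)^{-1/3}$ and $G=F^{2/3}/3C_0$. Gamma-function integrals give

$$F\Phi(0)=j_0G,\qquad F|\Phi'(0)|=j_1G\Lambda_0\ell_0^2,\qquad F^2\Phi''(0)=j_2G\Lambda_0^2\ell_0 .$$

The numbers $j_k\le1$ account for the extra factor. From $e^{-F^2t^2}\ge1-F^2t^2$,

$$j_0\ge1-0.43F^{2/3},\qquad j_1\ge1-1.09F^{2/3},\qquad j_2\ge1-1.64F^{2/3}.$$

For $z\ge z_+$ define $s=\varepsilon_0'\in(0,F)$ and

$$f=\Phi(q),\qquad n=-f'/\varepsilon_0=-2s\Phi'(q)>0,\qquad K=fT+\tfrac12nM-\tfrac14n'\rho .$$

Equations (A2) and (A5), with $U^2\le aU/z$, yield

$$K'\ge\left(sf-qn-\tfrac14n''\right)\rho+\left(f-\tfrac14an\right)\frac{(w,Uw)}z+\mathcal E,\qquad \mathcal E=fe_2+\tfrac12ne_3-\tfrac14n'e_1 .$$

Both brackets are nonnegative. The first equals

$$s\left[\Phi+2q\Phi'+s^2\Phi''+2s^2(1+q)\Phi'''\right]+\tfrac12s''\Phi'+3\varepsilon_0ss'\Phi'' .$$

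The last two terms are positive because $s'>0>s''$ and $\Phi''>0>\Phi'$. After integration by parts, the square bracket is the Laplace transform of $\mu$ times

$$(1+s^2t^2)(1+4F^2t^2+2F^2t^3)-1-5s^2t^2-2s^2t^3\ \ge\ (F^2-s^2)(4t^2+2t^3)\ \ge\ 0 .$$

For the second bracket, $|\Phi'|/\Phi$ is the mean of $t$ with weight $e^{-qt}\mu$. The decreasing factor $e^{-qt-F^2t^2}$ can only lower this mean. Hence $n/f\le2F\Lambda_0\ell_0^2<1$.

Thus $K'\ge\mathcal E$. Since $K$ is integrable at infinity by Eq. (A1),

$$K(z)\le\int_z^\infty|\mathcal E|\,dz'.\tag{A6}$$

We have $f\le q^{-1/2}$, so $\limsup_{z\to\infty}f\varepsilon_0\le1$. The functions $f$, $f'$, $n\varepsilon_0$ and $n'$ tend to zero. Equation (A1) therefore gives

$$\int_b^\infty|\mathcal E|\,dz\le2\,[1+o(1)]\,\|g\|\,(\|w\|+\|g\|)\qquad(b\to\infty),\tag{A7}$$

where $o(1)$ is independent of $w$ and $g$.

At the exit, $s=F(1-\nu)$ and $s'=2F\nu/z_+$, so

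$$\frac{K(z_+)}G=j_0\frac TF+j_1(1-\nu)\Lambda_0\ell_0^2M+\left[j_2(1-\nu)^2\Lambda_0^2\ell_0-\frac{j_1\nu\Lambda_0\ell_0^2}{z_+}\right]\rho .\tag{A8}$$

The coefficient of $\rho$ is positive for $N\ge20$, since $F\le0.0214$ and $\ell_0/z_+<0.18$.

### 3. The limit $\eta\to0$

We may assume $\tau_{\rm tot}>0$, allowing the value $\infty$. Choose a sequence $\eta\to0$ along which $\tau_\eta\to\tau_{\rm tot}$. Rescale $u$ so that $\int_{z<z_+}|w|^2d^3r=1$. Equations (4) and (5) give

$$\limsup\,2\|w\|\|g\|\le1/\tau_{\rm tot},\qquad\|g\|\to0 .$$

Hence the $e_i$ are bounded in $L^1$ on compact intervals, and $K$ is uniformly bounded above.

We next show that $\rho$ stays locally bounded beyond the exit. By Eq. (A1), $T$ and $M$ are bounded in $L^1$ on an interval between the barrier top and $z_+$. Integrating Eq. (A2) from that interval bounds $T$ from below, locally uniformly on $[z_+,\infty)$. Integrating Eq. (A3) with $\lambda=0$ bounds $M(z_+)$ from below. Equation (A8) then bounds $\rho(z_+)$. Finally,

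$$n^2(\rho/n)'=4(K-fT)+ne_1$$

bounds $\rho$ on every compact subinterval of $[z_+,\infty)$.

It follows from Eq. (A1) that $e_i\to0$ in $L^1_{\rm loc}$, and that $\rho,M,T$ have uniformly bounded local variation. By Helly's theorem they converge pointwise along a subsequence. From now on these letters denote the limits.

The limits satisfy $\rho'=2M$ and the integrated forms of Eqs. (A2)–(A4) with $e_i=0$. Here we drop $(w,Uw)\ge0$ and use $|Uw|^2\le a^2\rho/z^2$. Equations (A6) and (A7) give

$$K(z_+)\le1/\tau_{\rm tot}.\tag{A9}$$

### 4. The core

Set $z_1=3/a$, $z_2=7/a$ and $k=\pi a/8$. Let $\theta(z)$ equal $1$ for $z\le z_1$, $\cos k(z-z_1)$ on $[z_1,z_2]$, and $0$ beyond. Put $v=\theta w$, and define along a further subsequence

$$A=\lim\|v\|^2,\qquad S=\int_{z_1}^{z_2}\sin^2k(z-z_1)\,\rho\,dz,\qquad m_c=A+S.$$

Thus $m_c$ is the limiting weight in $z<z_2$. We first prove

$$A\le0.82\,S .\tag{A10}$$

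Let $E_1=\sqrt{(1+\gamma)/2}$ and $e_c=(E_1-1)/2$. The variable $2ar$ has a gamma distribution of shape $2\gamma+1\le3$ in the state $\psi_0$. Consequently

$$p:=\|\psi_0-\xi\|^2\le13e^{-4}<0.2382,\qquad\|z\psi_0\|\le1/a,\qquad\|\mathbf 1_{z>z_1}\psi_0\|^2\le0.031 .$$

Since $\langle\xi,v\rangle=0$, we have $|\langle\psi_0,v\rangle|^2\le p\|v\|^2$. The spectral gap then gives

$$\|(H_0-e_c)v\|^2\ge\left[\tfrac14(1+E_1)^2-p(E_1-\gamma)(1+\gamma)\right]\|v\|^2 .\tag{A11}$$

For an upper bound, put $e(z)=E-V_F$. By Eq. (5), $(H_0-e_c)v$ differs by a multiple of $\xi$ from

$$(e-e_c)v-i\alpha_z\theta'w+\theta g .$$

The cross term between the first two summands vanishes pointwise. So the part of $(H_0-e_c)v$ orthogonal to $\xi$ has squared norm at most $\|(e-e_c)v\|^2+k^2S+o(1)$.

For the part along $\xi$, use $(H_0-\gamma)\psi_0=0$ and the disjoint supports of $\xi$ and $\psi_0-\xi$:

$$\langle\xi,(H_0-e_c)v\rangle=-\langle\psi_0-\xi,\,(e-\gamma)v-i\alpha_z\theta'w+\theta g\rangle .$$

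Since $|e-\gamma|\le0.01I+F|z|$ and $F/a\le I/20$, its modulus is at most $0.055I\sqrt A+k\sqrt{0.031S}+o(1)$. We have $\|\xi\|^2=1-p$ and $I^2\le a^2/3$. This part therefore contributes at most $0.003a^2A+0.082k^2S+o(1)$.

On the support of $\theta$ we have $0\le e\le\gamma+0.35I_p$, so

$$\tfrac14(1+E_1)^2-(e-e_c)^2=(E_1-e)(1+e)\ge(E_1-\gamma-0.35I_p)(1+\gamma).$$

Also $E_1-\gamma=I_p[1-1/(2+2E_1)]\ge0.732I_p$ and $I_p(1+\gamma)=a^2$. Comparing with Eq. (A11) gives

$$(0.7618\times0.732-0.35-0.003)\,a^2A\le1.082\,k^2S,$$

which implies Eq. (A10).

By Eq. (A3), $M$ is nondecreasing and $\rho$ is convex on $[z_1,z_+]$. Let $\rho_{\min}$ be the minimum of $\rho$ on $[z_1,z_2]$. Let $\rho_\downarrow$ equal $\rho$ up to the minimum and $\rho_{\min}$ after it. Then $\rho_\downarrow$ is nonincreasing, and

$$\rho_\downarrow\le\rho\le\rho_\downarrow+\rho(z_2)-\rho_{\min}.$$

A nonincreasing function has a $\sin^2$ integral no larger than its $\cos^2$ integral on this interval. Hence

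$$S\le A+\frac2a\,[\rho(z_2)-\rho_{\min}].$$

If $M(z_2)<0$, then $\rho$ is strictly decreasing on $[z_1,z_2]$. The last inequality and Eq. (A10) would force $S=0$, a contradiction. We conclude that

$$M(z_2)\ge0,\qquad m_c\le21\,\rho(z_2)/a .\tag{A12}$$

Now integrate Eq. (A4) against $\vartheta=\sin^22k(z-z_1)$ on $[z_1,z_2]$:

$$\int\vartheta\varepsilon_0T\,dz\ge-\tfrac14\left(8k^2+\tfrac19a^4\right)m_c\ge-0.33a^2m_c .$$

Since $\int\vartheta\varepsilon_0\,dz\ge1/a$, we have $T\ge-0.33a^3m_c$ somewhere in the interval. Equation (A2), with $\varepsilon_0'\ge-a^3/9$, gives $T(z_2)\ge-0.45a^3m_c$. Integrating on to the exit,

$$T(z_+)\ge F-(F+0.45a^3)m_c-\int_{z_2}^{z_+}\frac a{z^2}\,\rho\,dz .\tag{A13}$$

### 5. The barrier and the proof of Theorem 1

On $[z_2,z_+]$,

$$-q=(1+\varepsilon_0)F(z_+-z)(1-z_-/z)\ge2\sigma F(z_+-z),\qquad\sigma=\frac{2-I}3 .$$

Put $\ell=(2\sigma F)^{-1/3}$, $x=(z_+-z)/\ell$ and $X=(z_+-z_2)/\ell$. Then $3\le a\ell\le(1.5N)^{1/3}$ and

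$$X\ge\frac{N-9.255}{(1.5N)^{1/3}}\ge3.45 .$$

Let $Y=\mathrm{Ai}+b_X\mathrm{Bi}$, with $b_X>0$ chosen so that $Y'(X)=0$. Take $\lambda=\partial_z\ln Y(x)$ in Eq. (A3). It gives

$$(M-\lambda\rho)'\ge(-q-x/\ell^2)\rho\ge0 .$$

By Eq. (A12), $M\ge\lambda\rho$ throughout. With $\rho_+=\rho(z_+)$ and $\Lambda=-Y'(0)/Y(0)$, it follows that

$$M(z_+)\ge\Lambda\rho_+/\ell,\qquad\rho(z)\le\rho_+\,Y(x)^2/Y(0)^2 .\tag{A14}$$

The Airy Wronskian gives $Y(X)=1/[\pi\mathrm{Bi}'(X)]$. We use $\mathrm{Bi}'(3.45)>53.6$ and $|\mathrm{Ai}'(3.45)|<0.0056$ [15]. They give $0.728\le\Lambda\le\Lambda_0$ and

$$\delta:=\frac{Y(X)^2}{Y(0)^2}\le2.8\times10^{-4},\qquad X\delta\le0.001,\qquad D:=\frac{a^2\delta}{F\ell}\le\tfrac43(1.5N)^{2/3}\delta\le0.00361 .$$

Each of these bounds is weakest at $N=20$.

Since $\int_0^XY^2dx=Y'(0)^2+XY(X)^2$, the normalization and Eqs. (A12) and (A14) yield

$$1=m_c+\int_{z_2}^{z_+}\rho\,dz\le\left(\Lambda_0^2+X\delta+\frac{21\delta}{a\ell}\right)\ell\rho_+\le0.535\,\ell\rho_+ .\tag{A15}$$

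Next we bound the Coulomb integral in Eq. (A13). The function $\mathrm{Ai}$ is log-concave for $x\ge0$, and $b_X\mathrm{Bi}(x)\le Y(X)$. Thus

$$Y(x)/Y(0)\le e^{-\Lambda_0x}+\sqrt\delta .\tag{A16}$$

The function $\ln(z_+/z)$ is convex in $x$, and $\ln t\le(t-1)/\sqrt t$ for $t\ge1$. Therefore

$$\frac a{z^2}\le F\nu\,\exp\frac{2\ell x}{\sqrt{z_+z_2}}\le F\nu\,e^{0.558x}.$$

Apply the triangle inequality in $L^2(a\,dz/z^2)$ to Eq. (A16), using $2\Lambda_0-0.558\ge0.9$. Equation (A13) becomes

$$T(z_+)\ge F(1-L\ell\rho_+),\qquad L=\left(\sqrt{\nu/0.9}+\sqrt{D/7}\right)^2+\frac{21\delta}{a\ell}+9.45D .\tag{A17}$$

Insert Eqs. (A14) and (A17) into Eq. (A8), with $\ell_0=\sigma^{1/3}\ell$ and $L'=L+\nu\Lambda_0\sigma^{2/3}\ell/z_+$. The resulting coefficient of $\ell\rho_+$ is positive in all cases below, so Eq. (A15) gives

$$\frac{K(z_+)}G\ge j_0+\frac{0.53\left[j_1(1-\nu)\sigma^{2/3}+j_2(1-\nu)^2\sigma^{1/3}\right]-L'}{0.535}.$$

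The numerical inputs, with $F=aI/N$, are as follows.

| Case | $F\le$ | $\sigma\ge$ | $j_0,j_1,j_2\ge$ | $\nu\le$ | $L'\le$ | $K/G\ge$ |
|---|---|---|---|---|---|---|
| $Z\le118,\ N\ge20$ | 0.0214 | 0.5 | 0.966, 0.915, 0.873 | 0.1271 | 0.21 | 1.594 |
| $Z\le54,\ N\ge20$ | 0.00162 | 0.639 | 0.994, 0.984, 0.977 | 0.1271 | 0.21 | 1.86 |
| $Z\le54,\ N\ge80$ | 0.00162 | 0.639 | 0.994, 0.984, 0.977 | 0.0264 | 0.031 | 2.42 |

By Eq. (A9), $\tau_{\rm tot}\le3C_0F^{-2/3}/(K/G)$, with $3C_0<0.7955$. This proves Eq. (6).

Now let $F\to0$. Then $\nu\to0$, $j_k\to1$ and $L'\to0$, while $\delta$ decays faster than any power of $F$. Fix $X'$ and repeat the comparison (A14) on $[z_+-X'\ell_0,z_+]$. On this interval $\sigma$ may be replaced by $1-o(1)$, and $M\ge0$ at the left end. Bound the remaining weight by Eqs. (A12), (A14) and (A16). Taking first $F\to0$ and then $X'\to\infty$, we get

$$M(z_+)\ge[\Lambda_0-o(1)]\,\rho_+/\ell_0,\qquad1\le[\Lambda_0^2+o(1)]\,\ell_0\rho_+ .$$

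Equations (A8) and (A17) give

$$K(z_+)/G\ge1-o(1)+[2\Lambda_0^2-o(1)]\,\ell_0\rho_+\ge3-o(1).$$

With Eq. (A9), this proves Eq. (7). ∎

### 6. Proof of Theorem 2

Now $(H-E)w=g$ everywhere. For small $F$, Appendices 1–3 apply unchanged. It remains to replace the proof of Eq. (A10).

Let $\Delta\le I$ be the distance of $E$ from the spectrum of $H_0$. Choose $z_1\ge2a/I$ large and independent of $F$. Put $z_2=2z_1$ and $k=\pi/2z_1$, and define $\theta$ and $v$ as before.

Take a partition $\chi_1+\chi_2=1$ with $|\chi_i'|\le1/z_1$, where $\chi_1$ is supported in $z\ge-2z_1$ and $\chi_2$ in $z\le-z_1$. On the support of $\chi_1v$ we have $|V_F|\le2Fz_1$. On that of $\chi_2v$ we have $0\le E-V_F+a/r\le E+a/z_1$, while the free Dirac operator has modulus at least $1$. For large $z_1$ and then small $F$, it follows that

$$\|(H-E)\chi_iv\|\ge\tfrac12\Delta\|\chi_iv\|,\qquad i=1,2 .$$

Adding the two inequalities gives

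$$\tfrac12\Delta\|v\|\le2\|(H-E)v\|+2\|v\|/z_1 .$$

Since $(H-E)v=-i\alpha_z\theta'w+\theta g$, we obtain $A\le(8k/\Delta)^2S\le0.82S$ once $z_1$ is large enough.

Equations (A12) and (A13) follow as before, with numerical constants replaced by constants depending only on $Z$ and $E$. These multiply only $m_c$, which is smaller than $\rho_+$ by a factor decaying faster than any power of $F$. The weak-field argument of Appendix 5 therefore gives Eq. (7). No step depends on the source. ∎
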